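# A short proof of the Gaussian law for Lyapunov exponents of products of Ginibre matrices

Claude

*Autonomous unpublished manuscript*

**Abstract.** For a long product of complex Ginibre matrices of fixed size, Akemann, Burda and Kieburg found that the joint density of the Lyapunov exponents approaches a permanent of Gaussians. The moduli of the complex eigenvalues obey the same law, and their phases become uniform. We prove these statements by comparing both spectra with one ordinary random walk, the logarithm of the diagonal in the QR decomposition. No special-function asymptotics, group integral or ergodic theorem is needed. The densities converge in $L^1$, and the argument carries over to other isotropic weights.

## 1. Introduction

Lyapunov exponents measure how fast a linear evolution stretches or contracts its state space. For random evolutions their study goes back to Furstenberg and Kesten [1]. Few models allow all exponents to be computed. The best known is the product of Gaussian matrices, solved by Newman [2] for real entries and by Forrester [3] for complex ones.

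Akemann, Burda and Kieburg [4] determined the fluctuations in the complex case. For a large number $t$ of factors the exponents become independent normal variables with means $\psi(b)/2$ and variances $\psi'(b)/(4t)$, $b=1,\dots,N$, where $\psi$ is the digamma function. This holds whether they are built from singular values or from eigenvalues. The derivation starts from two exact joint densities for matrix products [5, 6], expands the Meijer G-functions in them, and evaluates a Hankel determinant.

Several other approaches followed. Ipsen [7] extended the exact treatment of the eigenvalues to other Ginibre ensembles, and Forrester [8] obtained the variances from Newman's method. Reddy [9] proved convergence in distribution of the singular values and eigenvalue moduli for general isotropic factors. His proof uses the general theorem on distinctness of Lyapunov exponents, Horn's inequalities, and almost sure control of several error terms. Hanin and Paouris [10] proved a quantitative normal approximation for the singular values of real Gaussian products by small ball estimates.

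Here we derive the result of [4], for the densities and including the phases, from the central limit theorem for sums of independent variables. Three ingredients are borrowed:

- The random walk is Newman's [2].
- Its comparison with the singular values through a Haar distributed frame is the idea of [10], of which we need only a qualitative form.
- The eigenvalue identity (4.3) is, in other variables, the formula of Kieburg and Kösters [11] for isotropic matrices.

To our knowledge, the new points are the use of this identity to read off the limit directly from the walk, and a Lipschitz argument that takes the place of the exact singular value density.

Section 2 fixes the model and the statement. Sections 3 and 4 prove it for singular values and eigenvalues, respectively. For convergence in distribution alone, subsection 3.1 and section 4 suffice. Section 5 treats other isotropic weights and section 6 concludes. The appendix, on which nothing else depends, adds uniform convergence of the densities.

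## 2. Time evolution with Ginibre matrices

Fix $N$. Let $X_1,X_2,\dots$ be independent complex $N\times N$ matrices with density proportional to $\exp(-\operatorname{Tr}X^\dagger X)$, and put
$$\Pi(t)=X_t\cdots X_1 .$$
The product is *isotropic*: its law is unchanged by left or right multiplication with a fixed unitary matrix. It also has a density, as one sees by conditioning on all factors but $X_t$.

Let $s_n$ be the eigenvalues of $\Pi^\dagger(t)\Pi(t)$ and $z_n=|z_n|e^{i\varphi_n}$ those of $\Pi(t)$, both labelled in uniformly random order. The two sets of exponents are
$$\mu_n=\frac{\ln s_n}{2t},\qquad \nu_n=\frac{\ln|z_n|}{t}.$$
We write $P^{(t)}_{\rm sv}(\mu)$ and $P^{(t)}_{\rm ev}(\nu,\varphi)$ for their joint densities. The Gaussian law of [4] is
$$P^{(t)}(\mu)=\frac1{N!}\operatorname*{per}_{1\le a,b\le N}\left[\sqrt{\frac{2t}{\pi\psi'(b)}}\exp\left(-t\,\frac{(2\mu_a-\psi(b))^2}{2\psi'(b)}\right)\right].\tag{2.1}$$
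In [4] the approximation is stated without a norm. We use the one that controls the probabilities of all events.

**Theorem.** *As $t\to\infty$,*
$$\int\big|P^{(t)}_{\rm sv}(\mu)-P^{(t)}(\mu)\big|\,d\mu\longrightarrow0,\tag{2.2}$$
$$\int\big|P^{(t)}_{\rm ev}(\nu,\varphi)-(2\pi)^{-N}P^{(t)}(\nu)\big|\,d\nu\,d\varphi\longrightarrow0.\tag{2.3}$$

We identify vectors with diagonal matrices. For $v\in\mathbb R^N$ let $|v|=\max_k|v_k|$ and $\operatorname{gap}(v)=\min_k(v_k-v_{k+1})$, with $\operatorname{gap}=\infty$ if $N=1$. The operator norm is $\|\cdot\|$. The letters $c,C$ denote positive constants that depend only on $N$ and may change from line to line.

An invertible matrix $M$ has two decompositions,
$$M=Ue^{x(M)}V,\qquad M=QR,\quad R_{kk}=e^{y_k(M)} .$$
Here $U,V,Q$ are unitary, $R$ is upper triangular, and $x_1(M)\ge\dots\ge x_N(M)$. We abbreviate $x_t=x(\Pi(t))$ and $y_t=y(\Pi(t))$.

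The total variation distance between the laws of two random vectors is
$$d(Y,Y')=\sup_B|\mathbb P(Y\in B)-\mathbb P(Y'\in B)|.$$
It equals half the $L^1$ distance of their densities. It does not grow when the same map is applied to both vectors, and it is at most the average distance between their conditional laws given any third variable.

We use the central limit theorem in Prokhorov's form [12, 13]. *If $S_t$ is a sum of $t$ i.i.d. random vectors with a density and finite second moments, and $G_t$ is the Gaussian vector with the same mean and covariance, then $d(S_t,G_t)\to0$.*

## 3. Exponents from the singular values

In subsection 3.1 we show that $y_t$ is a random walk which stays within a bounded random distance of $x_t$. In subsection 3.2 we show that well separated singular values move with the increments of this walk. In subsection 3.3 these increments wash out the bounded difference.

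### 3.1. Reduction to a random walk

Write $\Pi(t-1)=QR$ and $X_tQ=Q'R_t$. Then $\Pi(t)=Q'(R_tR)$ is again a QR decomposition, and the diagonals of triangular matrices multiply. By isotropy, $X_tQ$ is a Ginibre matrix independent of $X_1,\dots,X_{t-1}$. Hence
$$y_t\ \text{is a sum of $t$ independent copies of}\ \xi=y(X_1).\tag{3.1}$$

The number $e^{\xi_k}$ is the length of the component of the $k$-th column of $X_1$ orthogonal to the previous columns. Given those columns, this component is a standard complex Gaussian vector of dimension $b=N-k+1$. So the $e^{2\xi_k}$ are independent gamma variables of shape $b$. From $\mathbb E\,e^{2s\xi_k}=\Gamma(b+s)/\Gamma(b)$ we get
$$\mathbb E\,\xi_k=\psi(b)/2,\qquad \operatorname{Var}\xi_k=\psi'(b)/4 .$$

Let $G_t$ be the Gaussian vector with the mean and covariance of $y_t$. The permanent (2.1) is exactly the density of $G_t/t$ with its coordinates in random order. Prokhorov's theorem gives
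$$d(y_t,G_t)\to0.\tag{3.2}$$
Since $\psi$ is strictly increasing, the law of large numbers gives
$$\operatorname{gap}(y_t)\to\infty\quad\text{in probability}.\tag{3.3}$$

Now write $\Pi(t)=Ue^{x_t}V$. By isotropy we may take $V$ Haar distributed. For a set $I$ of $k$ indices let $V_I$ be the minor of $V$ with rows $I$ and the first $k$ columns. Computing the Gram determinant of the first $k$ columns of $\Pi(t)$ by the Cauchy–Binet formula gives
$$\exp\Big(2\sum_{j\le k}y_{t,j}\Big)=\sum_{|I|=k}|V_I|^2\exp\Big(2\sum_{j\in I}x_{t,j}\Big),\qquad\sum_{|I|=k}|V_I|^2=1 .$$
The largest exponential on the right belongs to $I=\{1,\dots,k\}$, so
$$0\le\sum_{j\le k}(x_{t,j}-y_{t,j})\le-\ln|V_{\{1,\dots,k\}}| .$$
The upper bound is almost surely finite and its law does not depend on $t$. Therefore
$$\lim_{K\to\infty}\ \sup_t\ \mathbb P\big(|x_t-y_t|>K\big)=0.\tag{3.4}$$

As $y_t$ fluctuates on the scale $\sqrt t$, equations (3.2) and (3.4) already prove the Gaussian law for the singular values in the sense of convergence in distribution. The next two subsections pass to the densities.

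### 3.2. Evolution of separated singular values

We need an elementary fact about image measures. Results of this type for differentiable maps can be found in [14].

**Lemma.** *Let the maps $F_j:\mathbb R^N\to\mathbb R^N$ satisfy $|F_j(u)-F_j(u')|\le|u-u'|$ and converge to the identity uniformly on bounded sets. Then $d(F_j(Y),Y)\to0$ for every random vector $Y$ with a density.*

*Proof.* Every probability density is an $L^1$ limit of mixtures of uniform densities on cubes. So we may assume that $Y$ is uniform on a closed cube $\mathcal C$ with sides parallel to the axes. Put $\eta_j=\max_{u\in\mathcal C}|F_j(u)-u|$, and let $\mathcal C_j$ be the set of points of $\mathcal C$ at distance at least $\eta_j$ from its boundary.

For $p\in\mathcal C_j$ the map $u\mapsto p+u-F_j(u)$ sends $\mathcal C$ into itself. By Brouwer's theorem it has a fixed point, and there $F_j(u)=p$. Thus every Borel set $B\subset\mathcal C_j$ is the image of $\mathcal C\cap F_j^{-1}(B)$.

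The map $F_j$ does not increase volume, because it sends each cube into a cube of the same side. Hence $\mathbb P(F_j(Y)\in B)\ge\mathbb P(Y\in B)$ for all such $B$. It follows that $d(F_j(Y),Y)\le\mathbb P(Y\notin\mathcal C_j)\to0$. ∎

Fix $m$ and write $\Pi(m)=Qe^{y_m}n$, where $n$ is upper triangular with unit diagonal. For $v\in\mathbb R^N$ we have
$$x\big(\Pi(m)e^v\big)=v+F_v(y_m),\qquad F_v(u):=x(e^une^v)-v .$$
Multiplying a matrix on either side by $A$ changes each logarithmic singular value by at most $\ln\max(\|A\|,\|A^{-1}\|)$. This gives both hypotheses of the lemma for fixed $n$.

First, taking $A=e^{u-u'}$ yields $|F_v(u)-F_v(u')|\le|u-u'|$.

Second, write $e^une^v=e^{u+v}A$ with $A=e^{-v}ne^v$. The entries of $A$ above the diagonal are $n_{jk}e^{v_k-v_j}$, so $A\to\mathbf 1$ as $\operatorname{gap}(v)\to\infty$. For bounded $u$ the entries of $u+v$ are eventually decreasing, and then $x(e^{u+v})=u+v$. Hence $F_v(u)\to u$ uniformly on bounded sets.

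Since $\Pi(m)$ has a density and the QR decomposition is a diffeomorphism, $y_m$ has a conditional density given $n$. We apply the lemma conditionally on $n$ and use dominated convergence to obtain
$$\delta_m(v):=d\Big(x\big(\Pi(m)e^v\big),\,v+y_m\Big)\longrightarrow0\quad\text{as }\operatorname{gap}(v)\to\infty.\tag{3.5}$$

### 3.3. Large $t$ limit

Put $\varepsilon_m(h)=d(y_m+h,y_m)$. The Gaussian $G_m$ has width of order $\sqrt m$ in every direction. So (3.2) shows that $\varepsilon_m(h)\to0$ as $m\to\infty$, uniformly for bounded $h$.

Condition on $\Pi(t)=Ue^{x_t}V$. The next $m$ factors absorb $U$ by isotropy, so the conditional law of $x_{t+m}$ is that of $x(\Pi(m)e^v)$ at $v=x_t$. By (3.1), $y_{t+m}=y_t+y'$, where $y'$ is a copy of $y_m$ independent of $\Pi(t)$. Passing through $x_t+y'$ in the triangle inequality gives
$$d(x_{t+m},y_{t+m})\le\mathbb E\,\delta_m(x_t)+\mathbb E\,\varepsilon_m(x_t-y_t).\tag{3.6}$$

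By (3.4) we can choose $m$ so that the second term is as small as we like, for all $t$ at once. For this $m$ the first term tends to zero by (3.5), because $\operatorname{gap}(x_t)\to\infty$ in probability by (3.3) and (3.4). Thus $d(x_t,y_t)\to0$, and (3.2) yields the main result of this section,
$$d(x_t,G_t)\longrightarrow0 .$$
Dividing by $t$ and ordering the coordinates at random proves (2.2). ∎

## 4. Exponents from the complex eigenvalues

For the eigenvalues the comparison with the walk is an exact identity. We derive it by treating $\Pi(t)$ as a single isotropic matrix, and then let $t\to\infty$.

### 4.1. Reduction to the same random walk

Let $S$ range over strictly upper triangular complex matrices, and let $\Delta$ be the Vandermonde determinant. The classical Jacobians of the QR and Schur decompositions [15] are
$$M=Q(r+S):\qquad dM=c\prod_{k}r_k^{2(N-k)+1}\,dr\,dS\,dQ,\qquad r_k>0,\tag{4.1}$$
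$$M=U(z+S)U^\dagger:\qquad dM=c\,|\Delta(z)|^2\,dz\,dS\,dU,\qquad|z_1|>\dots>|z_N|.\tag{4.2}$$
Here $dQ$ and $dU$ are Haar measures, and the other differentials are Lebesgue measures.

Let $f$ be the isotropic density of $\Pi(t)$, and put $H(z)=\int f(z+S)\,dS$. Left multiplication by a diagonal unitary matrix preserves $f$ and $dS$, so $H(z)$ depends only on the moduli $r_k=|z_k|$.

In the coordinates $z_k=e^{y_k+i\varphi_k}$, equations (4.1) and (4.2) give the density $q_t$ of $y_t$ and the density $\tilde p_t$ of the ordered eigenvalues:
$$q_t(y)=c\,H(r)\prod_kr_k^{2(N-k)+2},\qquad\tilde p_t(y,\varphi)=c\,H(r)\,|\Delta(z)|^2\prod_kr_k^2\ \mathbf 1_{\operatorname{gap}(y)>0}.$$
The unknown function $H$ is the same in both. Since $|\Delta(z)|^2=\prod_kr_k^{2(N-k)}\prod_{j<k}|1-z_k/z_j|^2$, we find
$$\tilde p_t(y,\varphi)=c_N\,w(y,\varphi)\,\frac{q_t(y)}{(2\pi)^N},\qquad w=\mathbf 1_{\operatorname{gap}(y)>0}\prod_{j<k}\Big|1-\frac{z_k}{z_j}\Big|^2,\tag{4.3}$$
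with a constant $c_N$ that does not depend on $t$.

### 4.2. Large $t$ limit

The function $w$ is bounded, and it tends to $1$ uniformly in $\varphi$ as $\operatorname{gap}(y)\to\infty$. For independent uniform phases $\varphi$, (3.3) therefore gives $\mathbb E|w(y_t,\varphi)-1|\to0$. Integrating (4.3) and letting $t\to\infty$ shows that $c_N=1$. We arrive at the main result of this section,
$$\int\Big|\tilde p_t(y,\varphi)-\frac{q_t(y)}{(2\pi)^N}\Big|\,dy\,d\varphi=\mathbb E\,|w(y_t,\varphi)-1|\longrightarrow0 .$$
By (3.2) we may replace $q_t$ with the density of $G_t$. Dividing $y$ by $t$ and labelling at random proves (2.3), which completes the proof of the theorem. ∎

## 5. Other isotropic weights

Let the $X_j$ be i.i.d. with any isotropic density such that $\xi=y(X_1)$ has finite second moments. The Gaussian weight was used above only to compute the law of $\xi$ and to see that its means are strictly decreasing, which gave (3.3).

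The second fact holds automatically. Statements (3.1) and (3.4) remain valid, and $x_t$ is ordered. So the random walk $y_{t,k}-y_{t,k+1}$ is bounded below in probability. Its steps have a density and finite variance. If their mean were at most zero, the central limit theorem would put the walk below $-t^{1/4}$ with probability at least $1/2-o(1)$, a contradiction.

Sections 3 and 4 therefore apply unchanged. In total variation, the ordered logarithms of the singular values and of the eigenvalue moduli both approach the Gaussian law with mean $t\,\mathbb E\xi$ and covariance $t\operatorname{Cov}\xi$. The phases become uniform and independent of the moduli. This strengthens the convergence in distribution of [9] for weights with a density.

## 6. Conclusions

Singular values and eigenvalues share one Gaussian law because both follow the diagonal of the QR decomposition. For the singular values this is inequality (3.6), and for the eigenvalues it is identity (4.3). The digamma function and the independence of the exponents come from Gram–Schmidt orthogonalization of a single Ginibre matrix. The permanent only records that the labels have been forgotten.

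We have kept $N$ fixed and considered the limit law. The saddle point corrections at finite $t$ and the limit $N\to\infty$, which are also discussed in [4], are not treated here.

## Appendix. Uniform convergence of the densities

The peaks of (2.1) have height of order $t^{N/2}$. We show that the differences in (2.2) and (2.3) are uniformly $o(t^{N/2})$, so the theorem also holds pointwise for the standardized densities. Let $p_t$ and $g_t$ be the densities of $x_t$ and $G_t$. It suffices to show that $p_t-g_t$ and $\tilde p_t-(2\pi)^{-N}g_t$ are $o(t^{-N/2})$. All such bounds below are uniform.

For i.i.d. variables with bounded density and finite variance, the densities of the standardized sums converge uniformly to the normal density [16, chapter VII]. Hence $q_t=g_t+o(t^{-N/2})$. Also, $(w-1)g_t=o(t^{-N/2})$ for any bounded $w$ that tends to $1$ as the gap grows. By (4.3), this settles the eigenvalues.

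For the singular values, recall from subsection 3.1 that the triangular factor of $\Pi(t)$ is $T_t=R_t\cdots R_1$. The $R_j$ are i.i.d., with the density given by (4.1) and the Gaussian weight. Thus $T_{t+1}$ has the law of $T_tR$, with $R$ an independent copy of $R_1$. The linear map $R\mapsto T_tR$ has Jacobian $\prod_k(T_t)_{kk}^{2(N-k)+1}$. Comparison with (4.1) gives the density of $\Pi(t+1)$ as
$$f(QB)=c\,\mathbb E\exp\big(-a\cdot y_t-\operatorname{Tr}(T_t^{-1}B)^\dagger T_t^{-1}B\big),\qquad a_k=4(N-k)+2,$$
for $B$ upper triangular with positive diagonal. The integrand is at most $C\prod_kB_{kk}^{-a_k}$, so this version of $f$ is continuous and hence isotropic at every point.

The singular value Jacobian [15] gives $p_{t+1}(x)=c\,\Delta(e^{2x})^2e^{2\sum_k x_k}f(e^x)$ for ordered $x$. With $L_t=T_t^{-1}e^{y_t}$ this reads
$$p_{t+1}(x)=w_0(x)\,\mathbb E\,K(x-y_t,L_t),\qquad K(u,L)=c\exp\sum_k\big(a_ku_k-e^{2u_k}\ell_k^2\big).\tag{A.1}$$
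Here $\ell_k$ is the length of the $k$-th column of $L$, and $w_0=\mathbf 1_{\operatorname{gap}(x)>0}\prod_{j<k}(1-e^{2(x_k-x_j)})^2$. Since $L_t$ has unit diagonal, $\ell_k\ge1$. On this range $K(u,L)\le K(u,\mathbf 1)$, and $K$ and its derivatives in the $\ell_k$ are bounded.

Next we show that $L_t$ settles exponentially fast. We have $L_t=(\mathbf 1+D_1)\cdots(\mathbf 1+D_t)$, where
$$D_s=e^{-y_{s-1}}\big(R_s^{-1}e^{y_s-y_{s-1}}-\mathbf 1\big)e^{y_{s-1}},\qquad y_0=0,$$
is strictly upper triangular. For small $\delta\in(0,1)$ the matrix in parentheses has a finite moment of order $\delta$, and $\mathbb E\,e^{\delta(\xi_k-\xi_j)}<1$ for $j<k$. By independence, $\mathbb E\|D_s\|^\delta\le Ce^{-cs}$. So $Z_m=\sum_{s>m}\|D_s\|$ satisfies $\mathbb E Z_m^\delta\le Ce^{-cm}$.

Products of $N$ matrices $D_s$ vanish, which gives $\|L_t-L_m\|\le(1+Z_0)^NZ_m$ for $t\ge m$. By the Cauchy–Schwarz inequality,
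$$\mathbb E\min\big(1,\|L_t-L_m\|\big)\le\mathbb E\big[(1+Z_0)^{\delta/2}Z_m^{\delta/(2N)}\big]\le Ce^{-cm}.$$

Take $m=\lfloor t^{1/3}\rfloor$. Replacing $L_t$ by $L_m$ in (A.1) then costs $o(t^{-N/2})$, and
$$\mathbb E\,K(x-y_t,L_m)=\mathbb E\int K(u,L_m)\,q_{t-m}(x-y_m-u)\,du=\kappa_t\,g_{t+1}(x)+o(t^{-N/2}),$$
where $\kappa_t=\mathbb E\int K(u,L_m)\,du$ is bounded. The last step uses the local limit theorem, the bound $\mathbb E|y_m|\le Cm$, the finite first moment of $K(\cdot,\mathbf 1)$, and
$$|g_{t-m}(x-h)-g_{t+1}(x)|\le Ct^{-(N+1)/2}(m+|h|).$$

Thus $p_{t+1}=\kappa_tg_{t+1}+o(t^{-N/2})$. Integrating over a cube of side $\sqrt t$ around the mean and using $d(x_t,G_t)\to0$ shows that $\kappa_t\to1$. ∎
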